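\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Cooper Pairing at the Lossy p-Wave Feshbach Resonance of $^{40}$K}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the p-wave pairing temperature of a dilute, spin-polarized
Fermi gas, including its prefactor, at any detuning on the BCS side of a
dipolar-split Feshbach resonance. Two-body data do not fix this prefactor.
Near resonance it contains the density-independent factor
$\exp(-a_{ad}/4R)$, where $a_{ad}$ is the atom-dimer scattering length and
$R$ the effective range. Losses enter at the same order, and we show that
the Cooper instability survives them if and only if the inelastic width of
the resonance is smaller than its elastic width. For atom-dimer relaxation
this requires a rate constant below $12\pi^2\hbar R/m$. Below the threshold
we construct a paired solution that decays only as a power of time. In
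$^{40}$K the critical rate constant is $5\times10^{-10}$ cm$^3$/s, about
four times the universal estimate of the actual one.
\end{abstract}

\maketitle

Two Feshbach resonances in $^{40}$K were proposed by Bohn as routes to
Cooper pairing \cite{Bohn}. The s-wave resonance has since yielded a
condensate of fermion pairs \cite{RegalBCS}. The p-wave resonance between
$|9/2,-7/2\rangle$ atoms has also been found \cite{RegalP}. It is a doublet,
with an $m_l=0$ component at 198.8 gauss and an $|m_l|=1$ component at
198.3 gauss \cite{Ticknor,Ahmed}. To our knowledge it has not produced a
superfluid, and theory has settled neither the pairing temperature nor
whether pairing can compete with inelastic collisions.

Near the resonance the phase shifts obey
$k^3\cot\delta_\alpha=-1/v_\alpha-k^2/R$. Here $v_\alpha$ is the scattering
volume, with $\alpha=z$ for $m_l=0$ and $\alpha=x,y$ for $|m_l|=1$. For a
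gas of density $n=k_F^3/6\pi^2$ we define
\begin{equation}
\gamma=k_FR,\qquad x_\alpha=-\frac{R}{v_\alpha k_F^2},\qquad \nu=x_z-1 .
\end{equation}
Thus $x_\alpha$ is the energy of a quasibound molecule in units of $2E_F$.
On the BCS side $x_x=x_y\equiv x_\perp\ge x_z>1$. The estimate of
Ref.~\cite{Bohn} omitted $R$ and left the prefactor undetermined. Later
mean-field and ladder theories \cite{Ladder,Iskin,Yao} include $R$ and give
\begin{equation}
k_BT_0=\frac{8}{\pi}\,e^{\gamma_E-8/3}E_F
\exp\left(-\frac{\pi\nu}{2\gamma}\right),
\label{T0}
\end{equation}
where $\gamma_E$ is Euler's constant. Polarization of the medium is known to
change such prefactors for s-wave \cite{GMB} and dipolar \cite{Baranov}
pairing. Yao and Zhang list the corresponding correction at a p-wave
resonance as an open problem \cite{Yao}.

Loss is the more serious difficulty. The molecules are small, so the
exclusion principle does not protect them from relaxation in collisions with
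atoms \cite{Fewbody}. Levinsen, Cooper, and Gurarie showed that the decay
rate and the interaction energy both scale as $\gamma E_F$. They concluded
that a three-dimensional superfluid has no time to form, unless the omitted
numerical coefficients happen to be favorable \cite{Levinsen}. Pairing with
loss has since been studied for s-wave interactions \cite{Yamamoto,Mazza},
and for a one-dimensional p-wave gas postselected on the absence of loss
events \cite{Tajima}.

Here we answer both questions in the dilute limit $\gamma\to0$. Without
loss we find
\begin{equation}
T_c=T_0\exp\left[\Phi_0+\Phi_1+\Phi_2-G\,\frac{a_{ad}}{4R}+O(\gamma)\right].
\label{main}
\end{equation}
The functions $\Phi_i$ and $G$ depend only on $x_z$ and $x_\perp$, and are
given in Eqs.~(\ref{Phi0}), (\ref{Phi1}), (\ref{Phi2}), and (\ref{G}). As
$\nu\to0$ we have $G\to1$, so a three-body parameter affects $T_c$ however
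dilute the gas may be. With loss, the cold gas near resonance is unstable
toward pairing if and only if
\begin{equation}
\eta\equiv\frac{\Gamma_{\rm in}}{\Gamma_{\rm el}}
=\frac{mK}{12\pi^2\hbar R}+\frac{\Gamma_2}{\Gamma_{\rm el}}<1 .
\label{eta}
\end{equation}
Here $\Gamma_{\rm el}=2\hbar Rk_F^3/m$ is the elastic width at energy $2E_F$.
The inelastic width $\Gamma_{\rm in}=Kn+\Gamma_2$ contains the atom-dimer
relaxation constant $K$ and the dipolar decay rate $\Gamma_2$ of an isolated
molecule. The derivations are asymptotic expansions in $\gamma$, in the same
sense as Ref.~\cite{GMB}.

We set $\hbar=m=k_B=k_F=1$, so that $2E_F=1$, and use the low-energy
Hamiltonian for atoms $c$ and molecules $b_\alpha$ \cite{Ladder,EFT},
\begin{align}
H={}&\sum_{\bf k}\frac{k^2}{2}c^\dagger_{\bf k}c_{\bf k}
+\sum_{\alpha{\bf q}}\left(\frac{q^2}{4}+x_\alpha\right)
b^\dagger_{\alpha{\bf q}}b_{\alpha{\bf q}}+h\int\hat n_b\,\hat n_c
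\nonumber\\
&+\frac g2\sum_{\alpha{\bf kq}}\left(k_\alpha b^\dagger_{\alpha{\bf q}}
c_{{\bf q}/2-{\bf k}}c_{{\bf q}/2+{\bf k}}+{\rm H.c.}\right).
\label{H}
\end{align}
Here $\hat n_b$ and $\hat n_c$ are the densities, and volume factors are
suppressed. Power divergences are absorbed into the couplings and the
normalization of $b$, and are then discarded. Matching the phase shifts
gives $g^2=24\pi\gamma$. When a weakly bound molecule scatters from an atom
at zero momentum, the exchange amplitude of order $g^2$ vanishes, because
its vertices are linear in momentum. Hence $h=3\pi a_{ad}$, with $a_{ad}$
the limiting atom-dimer scattering length at resonance. This length is
generically of order $R$ \cite{Fewbody}, as we assume. It is set at short
distances, where the dipolar splitting is negligible, and so is independent
of $\alpha$.

According to Eq.~(\ref{T0}), the prefactor requires $\nu$ through order
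$\gamma$, or equivalently the pairing interaction through order $\gamma^2$.
Both $g^2$ and $h$ are lengths and count as $O(\gamma)$. So does the
molecule-molecule coupling, but the molecule density is itself $O(\gamma)$,
and this coupling shifts $\nu$ only by $O(\gamma^2)$. The remaining
short-range couplings have higher dimension. They shift $\nu$ by
$O(\gamma^2)$ or, like the background scattering volume, add $O(\gamma^3)$
to the interaction. We neglect the long-range magnetic dipole tail, whose
length scale in $^{40}$K is below one Bohr radius $a_0$.

To first order, the antisymmetrized interaction between atoms is
\begin{equation}
V(12;34)=-\frac{g^2}{4}\sum_\alpha
\frac{({\bf k}_1-{\bf k}_2)_\alpha({\bf k}_3-{\bf k}_4)_\alpha}{x_\alpha-E},
\label{V}
\end{equation}
where $E$ is the energy of the pair in its center-of-mass frame. In the
Cooper channel this interaction is separable, with leading eigenfunction
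$k_z$ and coupling constant
\begin{equation}
\lambda=-\frac{1}{4\pi^2}\left\langle 3k_zk'_z\,
V({\bf k}',-{\bf k}';{\bf k},-{\bf k})\right\rangle
=\frac{2\gamma}{\pi\nu}.
\label{lambda}
\end{equation}
Brackets denote averages of external momenta over the unit sphere, and of a
hole momentum ${\bf p}$ over the unit ball. The linearized gap equation is
\begin{equation}
\frac1\lambda=\int_0^\infty\! dq\,\frac{q^4\tanh[(q^2-1)/4T]}{q^2-1}
=\ln\frac{4e^{\gamma_E}}{\pi T}-\frac83\equiv L ,
\end{equation}
which reproduces Eq.~(\ref{T0}). First-order perturbation of its eigenvalue
gives $1=(\lambda+\lambda_2)L+O(\gamma^2)$, where $\lambda_2=O(\gamma^2)$
is the coefficient of the logarithm and may be evaluated on the Fermi
surface at $T=0$. Therefore
\begin{equation}
\ln(T_c/T_0)=\lambda_2/\lambda^2+O(\gamma).
\label{rule}
\end{equation}
Apart from the ladder, the four-point diagrams of order $g^4$ are
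self-energy insertions and particle-hole exchanges. The only others of order
$\gamma^2$ are proportional to $g^2h$. We take these three classes in turn.
In each, the frequency contour can be closed away from the molecular poles,
which puts a hole on shell.

The self-energy is
\begin{equation}
\Sigma({\bf k},\omega)=-g^2\!\int_{p<1}\!\frac{d^3p}{(2\pi)^3}\sum_\alpha
\frac{r_\alpha^2}{x_\alpha-r^2-\omega+k^2/2},\qquad
{\bf r}=\frac{{\bf k}-{\bf p}}{2}.
\end{equation}
Let $U({\bf k})=\Sigma({\bf k},k^2/2)$, let $U'$ be its radial derivative,
and let $\zeta=-\partial_\omega\Sigma$. At fixed density the chemical
potential shifts by $\langle U\rangle$, so $\nu$ becomes
$\nu-2\langle U\rangle$. The Fermi surface moves to
$k=1+\langle U\rangle-U$, where the radial velocity is $k+U'$ and the
quasiparticle residue is $1-\zeta$. The Cooper logarithm carries the weight
$k^4(1-\zeta)^2/(k+U')$. This class thus contributes
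\begin{equation}
\frac{\lambda_2}{\lambda}=\frac{2\langle U\rangle}{\nu}
+\left\langle3k_z^2\left[3\langle U\rangle-3U-U'-2\zeta\right]\right\rangle .
\label{self}
\end{equation}

To evaluate it, integrate over $r$ and the cosine $u$ of the angle between
${\bf r}$ and ${\bf k}$. The condition $p<1$ reads
$u>u_0=(k^2-1+4r^2)/4kr$. At $k=1$ we have $u_0=r$ and
$\partial_ku_0=(1-2r^2)/2r$. At fixed $u$, the orientational average of
$3k_z^2r_\alpha^2/r^2$ is
\begin{equation}
w_z(u)=\frac{1+2u^2}{5},\qquad w_x(u)=w_y(u)=\frac{2-u^2}{5}.
\end{equation}
With $W_\alpha(r)=\int_r^1w_\alpha(u)\,du$ it follows that
\begin{equation}
\langle3k_z^2U\rangle=-\frac{48\gamma}{\pi}\sum_\alpha
\int_0^1\!dr\,\frac{r^4W_\alpha}{x_\alpha-r^2}.
\end{equation}
The same expression gives $\langle U\rangle$, $\langle3k_z^2U'\rangle$, and
$\langle3k_z^2\zeta\rangle$ when $W_\alpha$ is replaced by $(1-r)/3$,
$-w_\alpha(r)(1-2r^2)/2r$, and $-W_\alpha/(x_\alpha-r^2)$, respectively.
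Inserting the two terms of Eq.~(\ref{self}) into Eq.~(\ref{rule}), we obtain
\begin{align}
\Phi_0&=-16\,[J(x_z)+2J(x_\perp)],
\label{Phi0}\\
\Phi_1&=24\nu\sum_\alpha\int_0^1\!dr\,r^4\left[
\frac{3W_\alpha-1+r-w_\alpha(r)(1-2r^2)/2r}{x_\alpha-r^2}
-\frac{2W_\alpha}{(x_\alpha-r^2)^2}\right],
\label{Phi1}
\end{align}
where
\begin{equation}
J(x)=\int_0^1\!dr\,\frac{r^4(1-r)}{x-r^2}
=x^{3/2}\,{\rm artanh}\frac{1}{\sqrt x}
+\frac{x^2}{2}\ln\left(1-\frac1x\right)-\frac x2-\frac1{12}.
\end{equation}
The term $\Phi_0$ is implicit in ladder theories that solve for the chemical
potential \cite{Yao}. The other terms in Eq.~(\ref{main}) are absent from
them.

Next consider particle-hole exchange. Write ${\bf l}=-{\bf k}'$,
${\bf Q}={\bf k}+{\bf l}$, and ${\bf p}'={\bf p}+{\bf Q}$. With the hole
${\bf p}$ on shell, the two vertices are
$V({\bf k}',{\bf p}';{\bf k},{\bf p})=g^2t_{\bf k}$ and
$V({\bf l},{\bf p};-{\bf k},{\bf p}')=g^2t_{\bf l}$. Here
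\begin{equation}
t_{\bf k}=\sum_\alpha\frac{r_\alpha(Q_\alpha-r_\alpha)}{x_\alpha-r^2},
\end{equation}
and $t_{\bf l}$ is the same expression with ${\bf r}=({\bf l}-{\bf p})/2$.
The pole of ${\bf p}'$ contributes equally, as the substitution
${\bf p}\leftrightarrow-{\bf p}'$ shows. The induced interaction is
therefore
\begin{equation}
V_{ph}=-2g^4\,{\cal P}\!\!\int_{p<1}\!\frac{d^3p}{(2\pi)^3}\,
\frac{t_{\bf k}t_{\bf l}}{{\bf Q}\cdot{\bf p}+Q^2/2}
-({\bf k}\to-{\bf k}),
\end{equation}
with ${\cal P}$ the principal value. The second term doubles the projection
(\ref{lambda}), and Eq.~(\ref{rule}) gives
\begin{equation}
\Phi_2=-72\nu^2\left\langle{\cal P}\,
\frac{k_zl_z\,t_{\bf k}t_{\bf l}}{{\bf Q}\cdot{\bf p}+Q^2/2}
\right\rangle_{{\bf k},{\bf l},{\bf p}} .
\label{Phi2}
\end{equation}

In the third class, two of the atoms ${\bf k},-{\bf k},{\bf p}$ form a
molecule, which scatters from the remaining atom through $h$ and then
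dissociates. Summing over the three choices of pair gives the formation
amplitude $-gM_\alpha$, where
\begin{equation}
M_\alpha({\bf k},{\bf p})=\frac{k_\alpha}{x_\alpha-1}
-\frac{r_\alpha}{x_\alpha-r^2}-\frac{r'_\alpha}{x_\alpha-r'^2},\qquad
{\bf r}'=\frac{{\bf k}+{\bf p}}{2}.
\end{equation}
The resulting interaction is $hng^2\sum_\alpha\langle
M_\alpha({\bf k}',{\bf p})M_\alpha({\bf k},{\bf p})\rangle_{\bf p}$. Its
projection is $\lambda_2/\lambda=-hnG/\nu$, with
\begin{equation}
G=\nu^2\sum_\alpha\left\langle
\langle3k_zM_\alpha\rangle_{\bf k}^2\right\rangle_{\bf p}\ge0 .
\label{G}
\end{equation}
Since $hn=a_{ad}/2\pi$, this contributes $-Ga_{ad}/4R$ to $\ln T_c$, which
completes the derivation of Eq.~(\ref{main}). As a check, note that
${\bf r}+{\bf r}'={\bf k}$. The leading terms of $M_\alpha$ therefore cancel
far from resonance, and $G=O(\nu^{-2})$. This is required by the exclusion
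principle, which suppresses the approach of three nonresonant fermions.

Observable temperatures require small $\nu$, where Eq.~(\ref{main})
simplifies. Because $W_\alpha$ vanishes linearly at $r=1$, the integral in
Eq.~(\ref{Phi1}) grows only logarithmically, and $\Phi_1=O(\nu\ln\nu)$. In
Eq.~(\ref{G}) the ${\bf k}$ averages of the last two terms of $M_\alpha$ are
bounded by a multiple of $1+|\ln(1-p)|$, which is square integrable. Hence
$G=1+O(\nu)$.

For $\Phi_2$, first average over the orientation of the $z$ axis. The
numerator is then a polynomial in ${\bf k}\cdot{\bf l}$. The denominator is
$1+{\bf k}\cdot{\bf l}+p(u_1+u_2)$, where $u_1$ and $u_2$ are the cosines of
${\bf k}$ and ${\bf l}$ relative to ${\bf p}$. The azimuthal principal value
of its reciprocal has modulus
\begin{equation}
\left\{(u_1+u_2)\left[(1+p^2)(u_1+u_2)+2p(1+u_1u_2)\right]\right\}^{-1/2}
\end{equation}
where this is real, and vanishes elsewhere. The integral diverges at $\nu=0$
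only in the corner $p=1-\epsilon$, $u_i=-1+\epsilon_i$. There it behaves as
\begin{equation}
\int_{\epsilon_1\epsilon_2<\epsilon^2}
\frac{d\epsilon\,d\epsilon_1\,d\epsilon_2}
{\sqrt{\epsilon^2-\epsilon_1\epsilon_2}\,
(\nu+\epsilon+\epsilon_1/2)(\nu+\epsilon+\epsilon_2/2)}=O(\ln\nu),
\end{equation}
as is seen by scaling $\epsilon_1$ and $\epsilon_2$ with $\epsilon$. Thus
$\Phi_2=O(\nu^2\ln\nu)$. Using $J(1)=\ln2-7/12$, we are left with
\begin{equation}
T_c\simeq\frac{e^{28/3}}{2^{16}}\,
\exp\left[-32J(x_\perp)-\frac{a_{ad}}{4R}\right]T_0,\qquad \nu\ll1 .
\label{edge}
\end{equation}

This form remains valid down to $\nu\sim\gamma\ln(1/\gamma)$, where
$T_c\sim\gamma$. The zero-momentum molecule line, which carries the factor
$1/\nu$, has been summed to all orders. Every other molecule line is
integrated over its momentum $q$ and has a denominator of at least
$\nu+q^2/4$. Further insertions on such a line matter only for
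$q^2\lesssim\gamma\ln(1/\gamma)$. This is the corner just examined, whose
contribution to $\ln T_c$ is of order $\gamma$ times logarithms. Thermal
molecules have density at most of order $T^{3/2}$, and so change $\ln T_c$
by at most $O(\gamma^{1/2})$.

We now turn to losses. These are described by a master equation with local
jump operators $\sqrt{K}\,b_\alpha c$ and $\sqrt{\Gamma_2}\,b_\alpha$, where
$K=-6\pi\,{\rm Im}\,a_{ad}$. They damp the molecular amplitude at the rate
$\Gamma_{\rm in}/2=\gamma\eta$, which is comparable to the shifts computed
above. An individual atom is affected much less. It spends only a fraction
$\zeta\sim\gamma\ln(1/\nu)$ of its time in a molecule, so it is lost or
scattered at a rate $O(\gamma^2)$. Here and in the following inequalities we
omit logarithms. We work in the window
\begin{equation}
\gamma^2\ll T_c\lesssim\gamma,\qquad t\ll\gamma^{-2},
\label{window}
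\end{equation}
where $t$ is the time since a cold gas was brought to resonance. At still
smaller $T_c$, the atoms would be lost before pairs could form.

In this window single-atom damping is negligible. We have also just seen
that the medium corrections reduce to a constant shift of the detuning. The
dynamics therefore obeys the collisionless two-channel equations
\cite{Dynamics}, with molecular damping added. Let $\varepsilon$ be the
energy of a pair $({\bf k},-{\bf k})$ measured from the Fermi surface, and
from now on write $u=k_z/k$. Then $F=\langle c_{-{\bf k}}c_{\bf k}\rangle$,
the occupation $f$, and $\Delta=g\langle b_z\rangle$ satisfy
\begin{align}
i\dot F&=\varepsilon F+u\Delta(1-2f),\qquad
\dot f=2\,{\rm Im}(u\Delta F^*),
\label{bloch}\\
i\dot\Delta&=(\bar\nu-i\gamma\eta)\Delta
+\frac\gamma\pi\int_{-\Lambda}^{\Lambda}\!d\varepsilon\,\langle3uF\rangle .
\label{field}
\end{align}
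These are ordinary expectation values, with no postselection. The shifted
detuning and the cutoff are eliminated through
\begin{equation}
\frac{\pi\bar\nu}{2\gamma}=\ln\frac{e^{\gamma_E}\Lambda}{\pi T_c}
=\ln\frac{\Lambda}{\Delta_0}+\frac13 .
\label{match}
\end{equation}
Here $T_c$ is Eq.~(\ref{edge}) evaluated with ${\rm Re}\,a_{ad}$, and
$\Delta_0=\pi e^{1/3-\gamma_E}T_c$ is the corresponding lossless gap at
$T=0$.

Linearizing about $1-2f=\tanh(\varepsilon/4T)$ with
$\Delta\propto e^{-i\omega t}$ gives $D(\omega)=0$, where
\begin{align}
D&=\omega-\bar\nu+i\gamma\eta+\frac\gamma\pi\int\!d\varepsilon\,
\frac{1-2f}{\varepsilon-\omega}\nonumber\\
&=\omega+i\gamma\eta+\frac{2\gamma}{\pi}\left[\ln\frac{T_c}{T}
+\psi\left(\frac12\right)
-\psi\left(\frac12-\frac{i\omega}{4\pi T}\right)\right]
\end{align}
and $\psi$ is the digamma function. For ${\rm Im}\,\omega>0$ the imaginary
part of the integral is $\pi$ times a Lorentzian average of $1-2f$, and so
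is at least $-\pi$. Any growing mode thus has
\begin{equation}
2\,{\rm Im}\,\omega\le2\gamma(1-\eta)=\Gamma_{\rm el}-\Gamma_{\rm in}.
\end{equation}
There is consequently no instability when $\eta\ge1$. The argument uses only
$0\le f\le1$, so it also covers nonthermal distributions near the Fermi
surface and pairs with small nonzero momentum.

For $\eta<1$ we count zeros by the argument principle. On the real axis
${\rm Im}\,D=\gamma[\eta+\tanh(\omega/4T)]$, which changes sign exactly
once, at $\omega=-4T\,{\rm artanh}\,\eta$. Also $D\sim\omega$ at infinity.
Hence $D$ has one zero in the upper half plane if ${\rm Re}\,D>0$ at the
sign change, and none if ${\rm Re}\,D<0$. This real part decreases
monotonically from $+\infty$ to $-\infty$ as $T$ increases. Uniform pairing
therefore grows precisely when $T<T_*$, where
\begin{equation}
\ln\frac{T_c}{T_*}=
{\rm Re}\,\psi\left(\frac12+\frac{i}{\pi}\,{\rm artanh}\,\eta\right)
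-\psi\left(\frac12\right)
+\frac{4\pi T_*}{\Gamma_{\rm el}}\,{\rm artanh}\,\eta .
\label{onset}
\end{equation}
This establishes the criterion (\ref{eta}). It is a threshold of the kind
familiar from lasers and polariton condensates \cite{Polariton}, with the
filled Fermi sea as the gain medium. For $T\ll T_c\ll\gamma$ the growth rate
is
\begin{equation}
{\rm Im}\,\omega=\pi e^{-\gamma_E}T_c\cos(\pi\eta/2).
\label{growth}
\end{equation}
Pairing can thus develop even when the molecular decay rate greatly exceeds
$T_c$.

The same criterion governs the existence of a long-lived paired solution.
Loss through the condensate removes pairs from the edge of the Fermi sea,
and the edge recedes. We therefore look for
$\Delta=A\exp(i\int\Omega\,dt)$, where $\Omega(t)\gg\Delta_0$ is the depth
of the edge and $A$ and $\dot\Omega$ vary slowly. A similar balance between
damping and frequency sweeping is known for plasma waves \cite{Berk}. In the
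rotating frame, Eq.~(\ref{bloch}) describes a two-level system with coupling
$uA$, whose detuning $y=\varepsilon+\Omega$ sweeps through zero. An occupied
pair state stays occupied with the Landau-Zener probability \cite{LZ}
\begin{equation}
P=e^{-2\pi\kappa}=e^{-su^2},\qquad
\kappa=\frac{u^2A^2}{\dot\Omega},\qquad s=\frac{2\pi A^2}{\dot\Omega}.
\end{equation}
Integrating $\dot f=-2uA\,{\rm Im}\,F$ through the crossing gives
$\int dy\,{\rm Im}\,F=\dot\Omega(1-P)/2uA$. The imaginary part of
Eq.~(\ref{field}) then becomes
\begin{equation}
\eta=\frac3s\int_0^1\!du\,\left(1-e^{-su^2}\right).
\label{s}
\end{equation}
The right side decreases strictly from 1 to 0 as $s$ increases. There is
thus a unique constant $s$ for each $0<\eta<1$, and none for $\eta\ge1$.

The real part requires the Landau-Zener phases \cite{LZ}. After a sweep from
$y=-\Lambda$ to $y=\Omega$, the occupied and empty amplitudes of the state
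$|\chi\rangle$ are $\sqrt P\,e^{i\phi_1}$ and $\sqrt{1-P}\,e^{i\phi_2}$. Up
to terms independent of $A$,
\begin{equation}
\phi_1=\kappa\ln\frac\Lambda\Omega,\qquad
\phi_2=\kappa\ln\frac{\Lambda\Omega}{\dot\Omega}-\arg\Gamma(1+i\kappa).
\end{equation}
The Schr\"odinger equation implies
$\partial_t\,i\langle\chi|\partial_A\chi\rangle=2u\,{\rm Re}\,F$, where the
derivative is taken at fixed sweep. It follows that
$2u\int dt\,{\rm Re}\,F=-P\partial_A\phi_1-(1-P)\partial_A\phi_2$. The
states with $y>\Omega$ were empty from the start and have $F=-uA/y$. Adding
the two ranges,
\begin{equation}
\int\!dy\,{\rm Re}\,F=-uA\left\{2P\ln\frac\Lambda\Omega+(1-P)\left[
\ln\frac{\Lambda^2}{\dot\Omega}-{\rm Re}\,\psi(1+i\kappa)\right]\right\}.
\end{equation}
When this is inserted in Eq.~(\ref{field}) and Eq.~(\ref{match}) is used,
the cutoff cancels and
\begin{equation}
(1-\rho)\ln\frac{A}{\Delta_0}+\rho\ln\frac{\Omega}{\Delta_0}+C
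=-\frac{\pi\Omega}{\Gamma_{\rm el}} .
\label{front}
\end{equation}
The constants are $\rho=\langle3u^2P\rangle$ and
\begin{equation}
C=\frac13+\frac12\left\langle3u^2(1-P)\left[{\rm Re}\,
\psi\left(1+\frac{isu^2}{2\pi}\right)-\ln\frac{s}{2\pi}\right]\right\rangle .
\end{equation}
Both vanish as $\eta\to0$, which recovers the lossless gap equation.
Combining Eq.~(\ref{front}) with $\dot\Omega=2\pi A^2/s$ yields
\begin{equation}
A\propto t^{-\rho/(1+\rho)}\quad(\Omega\ll\Gamma_{\rm el}),\qquad
A^2\simeq\frac{s(1-\rho)}{4\pi^2}\,\frac{\Gamma_{\rm el}}{t}
\quad(\Omega\gg\Gamma_{\rm el}).
\label{decay}
\end{equation}

A crossing lasts a time of order $1/A$, whereas $A$ and $\dot\Omega$ change
over a time $t$. The product $At$ grows in both regimes, so the assumption
of slow variation is self-consistent. States excited during the initial
transient contribute only $O(\Delta_0/\Omega)$. This solution therefore
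decays algebraically to the end of the window (\ref{window}), which is of
order $1/\gamma$ molecular lifetimes. We have not shown that it is stable,
or that every initial state approaches it. The results
(\ref{main}), (\ref{eta}), and (\ref{onset}) do not depend on those
questions.

For numerical estimates in $^{40}$K we take $T_F=600$ nK, as in
Ref.~\cite{Bohn}. The resonance has $R\approx50\,a_0$, and the molecular
energy tunes at about 190 kHz per gauss \cite{Ahmed,Gaebler}. Then
$\gamma=0.026$ and $\Gamma_{\rm el}=8.3\times10^3$ s$^{-1}$, or 63 nK. The
point $\nu=0$ lies at $B_1\approx198.93$ gauss, where $x_\perp\approx4.7$
and $e^{\Phi_0}=0.13$. The measured 2.3 ms lifetime of the $m_l=0$ molecule
\cite{Gaebler} contributes only 0.05 to $\eta$. Equation (\ref{eta})
accordingly requires
\begin{equation}
K<4.7\times10^{-10}\ {\rm cm}^3/{\rm s}.
\label{Kc}
\end{equation}

We know of no measurement of $a_{ad}$ for this resonance. If every
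short-range atom-dimer encounter is inelastic, it takes the universal value
$(1-i)\bar a$, with $\bar a$ the mean scattering length of the van der Waals
potential \cite{Universal}. For two atoms $\bar a=62\,a_0$ \cite{Ahmed}.
Doubling $C_6$ and using the reduced mass $2m/3$ multiplies this by
$(8/3)^{1/4}$, giving $79\,a_0$. In this model $K=1.3\times10^{-10}$
cm$^3$/s and $\eta=0.31$, and Eq.~(\ref{edge}) reads
\begin{equation}
T_c\approx(17\ {\rm nK})\exp\left(-\frac{B-B_1}{2.2\ {\rm mG}}\right),
\end{equation}
about one eleventh of $T_0$. At $T_c=10$ nK, Eq.~(\ref{onset}) gives
$T_*\approx6$ nK. Loss reduces the growth rate (\ref{growth}) by only 12\%,
and the paired solution has $s\approx6.3$ and $\rho\approx0.08$. These are
leading-order estimates, since the window (\ref{window}) is not wide at this
density. They also set demanding conditions: the temperature must be near
$0.01\,T_F$, and holding $T_c$ to 10\% requires a field stable to 0.2 mG.

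To summarize, the p-wave pairing temperature of a dilute resonant gas is
fixed by the two-body resonance parameters together with the atom-dimer
scattering length. The imaginary part of that length sets a sharp threshold
for pairing, which does not depend on density when dipolar decay is small.
With the universal loss rate, $^{40}$K lies well on the favorable side of
this threshold. A measurement of $K$, compared with Eq.~(\ref{Kc}), would
decide whether the real gas does so too.

\end{document}
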